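# Universality at the Edge of the Spectrum under Limited Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much independence the Tracy–Widom law requires. Suppose that the entries of an $n\times n$ real symmetric Wigner matrix are only $k$-wise independent. Edge universality holds for all such matrices if and only if $k/n^{1/3}\to\infty$. If $k\le n^{1/3-\varepsilon}$, then for any prescribed symmetric sub-Gaussian laws of the entries, random signs included, the rescaled largest eigenvalues can have any joint limit law. In the bulk the threshold is $n^{1+o(1)}$.

## 1. Introduction and Formulation of the Results

Universality theorems say that the local statistics of a Wigner matrix do not depend on the laws of its entries. We ask to what extent they depend on the independence of the entries.

### 1.1 Wigner Matrices

A *Wigner matrix* is a real symmetric $n\times n$ matrix $A=(\xi_{ij}/\sqrt n)$ with independent $\xi_{ij}$, $i\le j$, such that

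1. the laws of the $\xi_{ij}$ are symmetric;
2. $E\xi_{ij}^2=1$ for $i<j$;
3. $E\xi_{ij}^{2m}\le (Cm)^m$ for $i\le j$ and $m\ge1$.

Up to a factor 2, this is the class studied by Soshnikov [1]. Gaussian entries with $E\xi_{ii}^2=2$ give the Gaussian Orthogonal Ensemble (G.O.E.), which we denote by $G$. For a symmetric matrix with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ put
$$\theta_i=n^{2/3}(\lambda_i-2),\qquad p_a=\sum_i\lambda_i^a .$$

Soshnikov proved that $(\theta_1,\theta_2,\dots)$ converges in finite-dimensional distributions to the Airy$_1$ point process, whose largest point has the Tracy–Widom law. The conditions on the entry laws were later relaxed, and Lee and Yin [2] found the necessary and sufficient tail condition. Dependent entries have been treated under decay of correlations [3] and in particular models such as random regular graphs [4].

### 1.2 Matrices with $k$-wise Independent Entries

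**Definition.** A random symmetric matrix $\tilde A$ is a *$k$-wise independent version* of $A$ if any $k$ of its entries have the same joint law as the corresponding entries of $A$.

Nothing else is assumed about $\tilde A$. Sign matrices of this kind were introduced by Soloveychik, Xiang and Tarokh [5], who proved the semicircle law for them. Their norms were bounded, and compared numerically with the Tracy–Widom law, in [6].

### Main Result

*Let $A$ be a Wigner matrix and $k=k_n$.*

*(a) If $k/n^{1/3}\to\infty$, then for every sequence of $k$-wise independent versions of $A$, $(\theta_1,\theta_2,\dots)$ converges to the Airy$_1$ process.*

*(b) Let $k\le n^{1/3-\varepsilon}$ for some $\varepsilon>0$, and let $\tau_1\ge\tau_2\ge\cdots$ be arbitrary real random variables. There are $k$-wise independent versions of $A$ for which $(\theta_1,\theta_2,\dots)$ converges in finite-dimensional distributions to $(\tau_1,\tau_2,\dots)$.*

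*(c) If $k=O(n^{1/3})$, there are $k$-wise independent versions of the G.O.E. for which $\theta_1$ does not converge to the Tracy–Widom law along any subsequence.*

*Thus edge universality holds for all $k$-wise independent versions of all Wigner matrices if and only if $k/n^{1/3}\to\infty$.*

The same methods locate the threshold in the bulk.

**Theorem A.** *Fix $E_0\in(-2,2)$ and $\varepsilon>0$, and consider the points $n(\lambda_i-E_0)$.*

*(a) Suppose that their correlation functions for $A$ converge weakly to the G.O.E. limit. If $k\ge n^{1+\varepsilon}$, then for all $k$-wise independent versions of $A$ this point process converges in law to the G.O.E. limit.*

*(b) If $k\le n^{1-\varepsilon}$, then every locally finite point process on $\mathbb R$ is the limit for some $k$-wise independent versions of the G.O.E.*

*Remarks*

1. By (b), a real symmetric sign matrix, any $n^{0.33}$ of whose entries are independent, can have the G.U.E. law at the edge, or Poisson statistics, or no fluctuations on the scale $n^{-2/3}$. By (a), the matrices built from codes in [5] obey the Tracy–Widom law once $k/n^{1/3}\to\infty$.

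2. The closest earlier result is due to Chen and Li [7]. They show that $C\log n$-wise independent Gaussian entries give the G.O.E. spectrum after a fixed amount of independent G.O.E. noise is added. They also observe that some noise is needed for closeness in total variation. Buhai, Hsieh, Jain and Kothari [8] gave non-Wigner invariant ensembles that are distinguished by $\lambda_1$ but not by polynomials of low degree. For Boolean functions, the question of how much independence is needed was studied in [9].

3. The proof in [1] uses polynomials of degree $n^{2/3}$. The observation that Chebyshev polynomials of degree $n^{1/3}$ already resolve the edge is due to Feldheim and Sodin [10], [11], and (a) rests on it. The main work below is the proof of (b) and (c).

4. For a given non-Gaussian law we do not decide what happens when $n^{1/3-o(1)}\le k\le O(n^{1/3})$. Theorem A(b) is proved only for Gaussian entries. The hypothesis of Theorem A(a) is fixed energy universality; see [12].

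The idea of (b) and (c) is the following. We move the largest G.O.E. eigenvalues and compensate by moving about $K$ other eigenvalues, so that $p_1,\dots,p_K$ do not change. If $K$ is much larger than $k$, the law of any $k$ entries then changes so little that it can be restored exactly.

For a sign matrix we cannot move eigenvalues. Instead we approximate the resulting Gaussian density by a nonnegative polynomial of degree $n^{1-\delta}$, and use this polynomial as a density for $A$. Its effect is computed by counting closed paths.

We write $C,c$ for positive constants independent of $n$, and always take $n$ large. *Invariant* means invariant under orthogonal conjugation. An invariant polynomial of degree at most $K$ is a polynomial in $p_1,\dots,p_K$. Besides textbook facts we use four results.

**(F1)** Soshnikov's theorem, stated above. The Airy$_1$ process is simple, and its counts in bounded intervals have exponential moments, by the Pfaffian formula for its correlation functions.

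**(F2)** For fixed $m$ and $T$, $\ \|\operatorname{Tr}(A/2)^{2s}\|_{L^m}\le Cns^{-3/2}$ for $1\le s\le Tn^{2/3}$. By passing to subsequences, this follows from [1, Theorem 3] for $s\asymp n^{2/3}$, from [13] for $1\ll s\ll n^{2/3}$, and from Wigner's computation for bounded $s$.

**(F3)** [14, Theorem 1.1 and Remark 1.3] The Stieltjes transforms $m_n$ of the G.O.E. spectral distribution and $m_{sc}$ of the semicircle law satisfy $E|m_n(z)-m_{sc}(z)|^q\le C_q(n\operatorname{Im}z)^{-q}$ for $|\operatorname{Re}z|\le2$ and $0<\operatorname{Im}z\le c$.

**(F4)** [15, Theorems 1 and 2] The mean number of G.O.E. eigenvalues in an interval $I$ is at most $Cn|I|$. The probability that there are at least two is at most $(Cn|I|)^2$.

In §2 we prove the positive statements. In §3 we treat the Gaussian case. In §4 we count paths, and in §5 we prove (b).

## 2. Traces of Polynomials of Degree $n^{1/3}$

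We prove a weighted form of (a), which will be used again in §5. Let $B_n$ be random symmetric matrices satisfying the conclusions of (F1) and (F2). Call a sequence of invariant polynomials $X_n$ *admissible* if $\deg X_n=O(n^{1/3})$ and $X_n(B_n)$ is bounded in every $L^m$.

**Lemma 1.** *Let $Z_n$ be real random variables, defined together with $B_n$, with $EZ_n^2\le C$. Let $\tilde B_n$ be random symmetric matrices such that*
$$EX_n(\tilde B_n)-EZ_nX_n(B_n)\to0$$
*for every admissible sequence. Then for every $r$ and every bounded continuous $\chi$,*
$$E\chi\big((\theta_i(\tilde B_n))_{i\le r}\big)-EZ_n\chi\big((\theta_i(B_n))_{i\le r}\big)\to0 .$$

**Proof.** With $T_j$ the Chebyshev polynomials, put
$$c_a(\lambda)=T_{\lfloor an^{1/3}\rfloor}(\lambda/2),\qquad v_j(\lambda)=\frac{1-T_j(\lambda/2)}{j^2(1-\lambda/2)},$$
$$w_n=v_{\lfloor n^{1/3}\rfloor}^2+v_{\lfloor\sqrt2\, n^{1/3}\rfloor}^2,\qquad D_a=w_n(1+c_a^2).$$
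At $\lambda=2+\theta n^{-2/3}$ we have, locally uniformly, $c_a\to\cosh(a\sqrt\theta)$ and
$$w_n\to w(\theta)=\frac{4(\cosh\sqrt\theta-1)^2+(\cosh\sqrt{2\theta}-1)^2}{\theta^2}>0 .$$

On $[-2,2]$ we have $|c_a|\le1$ and $w_n\le C(1+|\theta|)^{-2}$. At $\lambda=\pm2\cosh y$, $y\ge0$, we have $|T_j(\lambda/2)|=\cosh jy$ and $|v_j|\le e^{jy}$. For the minus sign the last bound gains a factor $j^{-2}$. Consequently
$$D_a(\lambda)\le Cn^{-4/3}+C\sum_s (sn^{-2/3})^2(\lambda/2)^{2s},\qquad\lambda\in\mathbb R, \tag{2.1}$$
where $s$ runs over the powers of two up to $n^{2/3}$. The same bounds show that $w_n^2|c_a|/D_{a+3}$ is bounded, and tends to zero as $n\to\infty$ and $|\theta|\to\infty$.

By (2.1) and (F2), all products of traces of the polynomials $D_a$ and $w_n^2c_a$ are admissible. In particular, $\operatorname{Tr}D_a(\tilde B_n)$ has bounded moments. Hence the point processes $\tilde\Xi_n=\sum\delta_{\theta_i(\tilde B_n)}$ are tight, and $\theta_1(\tilde B_n)$ is bounded above in probability.

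Define $\Xi_n$ in the same way from $B_n$. Pass to a subsequence along which $\tilde\Xi_n\Rightarrow\tilde\Xi$ and $(\Xi_n,Z_n)\Rightarrow(\Xi,Z)$. The comparison with $D_{a+3}$ shows that points with large $|\theta|$ contribute negligibly to $\operatorname{Tr}(w_n^2c_a)$ in every $L^m$. Therefore
$$E\prod_{i=1}^m\tilde\Xi\big(w^2\cosh(a_i\sqrt\theta)\big)=EZ\prod_{i=1}^m\Xi\big(w^2\cosh(a_i\sqrt\theta)\big). \tag{2.2}$$

Average (2.2) over independent $a_i\sim N(0,2t_i)$. This replaces $\cosh(a_i\sqrt\theta)$ by $e^{t_i\theta}$. To justify Fubini's theorem, note that $|\cosh(a\sqrt\theta)|\le2+\cosh(a\sqrt\theta)$ for real $\theta$, that (2.2) also holds for these majorants, and that $\Xi(w^2(2+e^{t\theta}))$ has all moments by (F2).

By uniqueness of Laplace transforms, and since $w>0$, the measures $E\tilde\Xi^{\otimes m}$ and $EZ\,\Xi^{\otimes m}$ coincide for all $m$. For continuous compactly supported $u$, the variable $\Xi(u)$ has exponential moments. It follows that $Ee^{i\tilde\Xi(u)}=EZe^{i\Xi(u)}$. So the law of $\tilde\Xi$ is that of $\Xi$ weighted by $Z$. The limit has infinitely many points and no point escapes to $+\infty$, so the $r$ largest points converge as well. ∎

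**Proof of the Main Result (a).** A polynomial of degree at most $k$ has the same expectation for $A$ and $\tilde A$. Apply Lemma 1 with $B_n=A$, $\tilde B_n=\tilde A$ and $Z_n=1$. ∎

**Proof of Theorem A(a).** Let $u$ be smooth with compact support, and let $L=n^{\varepsilon/2}$. By Jackson's theorem there is a polynomial $P$ of degree $D\le n^{1+3\varepsilon/4}$ within $n^{-2}$ of $u(n(\lambda-E_0))$ on $[-L,L]$. Outside this interval $|P(\lambda)|\le C(2|\lambda|/L)^D$.

We have $\mathbb P(\|A\|>y)\le e^{-cny^2}$ for $y\ge C$, and $nL^2/D\to\infty$. Hence the moments of $\operatorname{Tr}P(A)$ converge to those of the limiting linear statistic, and these moments determine its law. Each fixed moment of $\operatorname{Tr}P(\tilde A)$ eventually equals that of $\operatorname{Tr}P(A)$. Finally, $\|\tilde A\|\le L$ with probability tending to one, because $E\operatorname{Tr}\tilde A^{2s}=O(n)$ for every fixed $s$. ∎

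## 3. The Gaussian Case

Let $\Phi_k$ be the set of functions that depend on at most $k$ entries and are bounded by 1. The following lemma adapts an argument of Alon, Goldreich and Mansour [16]. It holds for every Wigner matrix.

**Lemma 2.** *Let $k\ge1$, and let $\omega=\omega(A)\ge0$ satisfy*
$$|E(\omega-1)\varphi|\le n^{-13k}\qquad\text{for all }\varphi\in\Phi_k. \tag{3.1}$$
*Let $A^\omega$ have density $\omega/E\omega$ with respect to the law of $A$. Then some $k$-wise independent version $\tilde A$ can be coupled with $A^\omega$ so that $\|\tilde A-A^\omega\|_{HS}\le n^{-3/2}$ with probability tending to one.*

**Proof.** Write $\xi_e=Q_e(U_e)$ with $Q_e$ nondecreasing and $U_e$ independent and uniform on $[0,1]$. Divide $[0,1]$ into $n^{10}$ equal cells, and let $U'_e$ be a fresh uniform point in the cell of $U_e$. Truncating $Q_e$ at $\pm n^5$ and telescoping over the cells gives $E|Q_e(U_e)-Q_e(U_e')|\le Cn^{-5}$.

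Now weight the law of $U$ by $\omega/E\omega$. The conditional probability, given $A$, that $|Q_e(U_e)-Q_e(U'_e)|>n^{-2}$ is a function of $\xi_e$. By (3.1) this event has weighted probability $O(n^{-3})$. So the matrices built from $U$ and $U'$ are as close as required. The density of $U'$ is $\bar\omega/E\omega$, where $\bar\omega$ is the conditional expectation of $\omega$ given all the cells.

By (3.1), the conditional expectation of $\bar\omega-1$ given at most $k$ cells is bounded by $n^{-3k}$. Let $g$ be the sum of the components of orders $0,\dots,k$ in the Hoeffding decomposition of $\bar\omega-1$. There are at most $n^{2k}$ of them, each bounded by $2^kn^{-3k}$. So $|g|\le\eta_n=(2/n)^k$. Thus $(\bar\omega-g+\eta_n)/(1+\eta_n)$ is a probability density with uniform $k$-dimensional marginals, at $L^1$ distance $o(1)$ from $\bar\omega/E\omega$. It defines $\tilde A$. ∎

Call an invariant function $f\ge0$ *$K$-neutral* if $E[f(G)\mid p_1,\dots,p_K]=1$.

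**Lemma 3.** *If $f$ is $K$-neutral and $\varphi\in\Phi_k$, then for the G.O.E.*
$$|E(f-1)\varphi|\le\|f\|_\infty\,81^k(8K/n)^{K/2}.$$

**Proof.** Let $\varphi=\sum\varphi_j$ be the Hermite expansion, and let $\Pi$ denote averaging over conjugations. The operator $\Pi$ is an orthogonal projection that preserves Hermite degrees. Neutrality gives
$$E(f-1)\varphi=E(f-1)\sum_{j>K}\Pi\varphi_j .$$

The function $\varphi$ depends on a principal submatrix of size $r\le2k$. Let $O$ be Haar orthogonal, and let $O_r$ be its corresponding submatrix. The correlation operator between these submatrices of $G$ and of $OGO^T$ is $Y\mapsto O_rYO_r^T$. Hence
$$\|\Pi\varphi_j\|_2^2=E\,\varphi_j(G)\varphi_j(OGO^T)\le E\|O_r\|^{2j}\,\|\varphi_j\|_2^2 .$$
For unit vectors $x,y$ we have $E\langle x,Oy\rangle^{2K}\le(2K/n)^K$. A $1/4$-net therefore gives $E\|O_r\|^{2K}\le9^{2r}(8K/n)^K$. Since $\|O_r\|\le1$, the lemma follows by the Cauchy–Schwarz inequality. ∎

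**Proposition 1.** *Fix $\varepsilon\in(0,1/3)$, $\eta>0$, $C_0\ge1$ and real numbers $\tau_1>\dots>\tau_r$.*

*(i) For $K=\lfloor n^{1/3-\varepsilon}\rfloor$ there is a $K$-neutral $f=f_1+f_2$ with $0\le f_1\le C$, $0\le f_2\le1$ and $Ef_2(G)\le\eta$, such that $f_1$ vanishes unless $|\theta_i-\tau_i|\le\eta$ for all $i\le r$.*

*(ii) For $K=\lceil C_0n^{1/3}\rceil$ there is a $K$-neutral $f\le\exp(n^{1/10})$ with the following property. A matrix $G^f$ with density $f$ can be coupled with $G$ so that $\theta_1(G^f)\ge\theta_1(G)$ always, and $\theta_1(G^f)\ge\theta_1(G)+c$ with probability at least $1/2$.*

*(iii) Let $K=\lfloor n^{1-\varepsilon}\rfloor$ and $a>\max|\tau_i|$. Then (i) holds with the last condition replaced by the following one: exactly $r$ of the points $n(\lambda_i-E_0)$ lie in $[-a,a]$, and they are within $\eta$ of $\tau_1,\dots,\tau_r$ respectively.*

**Proof.** We work with the points $x_i=-\theta_i$ in (i) and (ii), and with $x_i=n(\lambda_i-E_0)$ in (iii). We modify them without changing their first $K$ power sums, and then attach Haar eigenvectors. The resulting density is automatically $K$-neutral.

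*Step 1: the unmodified spectrum.* Put $S(\zeta)=\sum\operatorname{Im}(x_i-\zeta)^{-1}$. If $[u-v,u+v]$ contains no point, then $S(u+icv)\le2c\,S(u+iv)$. For a small constant $c$, this contradicts the semicircle approximations of the two sides. Thus (F3) gives, for every $q$,
$$\begin{aligned}&\mathbb P([x,x+1]\text{ is empty})\le C_qx^{-q}&&\text{at the edge, } 1\le x\le n^{2/3},\\ &\mathbb P([x,x+v]\text{ is empty})\le C_qv^{-q}&&\text{in the bulk, } |x|+v\le cn.\end{aligned}\tag{3.2}$$

By (F2) at the edge and (F4) in the bulk,
$$E\,\#\{i:|x_i|\le Y\}\le CY^{3/2},\qquad1\le Y\le n^{2/3}. \tag{3.3}$$
In particular, $\sum_{|x_i|\ge1}x_i^{-2}$ is bounded in probability.

By (F4), with probability $1-o(1)$ the points are more than $n^{-5}$ apart, and more than $n^{-5}$ away from each of the $O(n)$ deterministic sites defined below.

*Step 2: movers and helpers.* We choose a bounded number of *movers* and a random *target* for each of them. We also choose $M$ *near helpers* and at least $K$ *far helpers*. The far helper $z_j$ is the first point to the right of a *site* $s_j$.

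In (i) and (iii), put $h=n^{\varepsilon/2}$, $M=\lceil60/\varepsilon\rceil$ and $j_0=1$. The sites are
$$s_j=h^2j^2,\ \ 1\le j\le K\quad\text{in (i)},\qquad s_j=hj,\ \ 1\le|j|\le K\quad\text{in (iii)}.$$
The movers are the $m$ smallest points in (i), and the $m$ points nearest to zero in (iii). Their targets are independent and uniform in short disjoint closed intervals. Of these intervals, $r$ surround the desired positions. The others lie in $(-\tau_r+1,-\tau_r+2)$ in (i), and in $(a+1,a+2)$ in (iii). The near helpers are the first points to the right of $L,2L,\dots,ML$.

We choose the constants $m$, $L_0$, $L$ successively large, so that the following hold outside an event of probability $\eta/2$:

- all points other than the movers exceed $-\tau_r+3$ in (i), and lie outside $[-a-3,a+3]$ in (iii);
- the movers and the targets lie in $[-L_0,L_0]$;
- the near helpers are within $L/8$ of $L,\dots,ML$;
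- the far helpers are within $1$ of their sites in (i), and within $\sqrt h$ in (iii).

This is possible by (F1), (3.2) and (3.3).

In (ii), put $h=1/(4C_0)$, $\ s_j=h^2j^2$ for $j_0\le j\le j_0+K$, and $M=j_0+1500$. The only mover is the smallest point $x_1$, and its target is uniform in $[x_1-2c,x_1-c]$. The near helpers are $x_2,\dots,x_{M+1}$. Choose $j_0\ge10/h^2$ large, and then $L$ large. By (3.2) and (F1), with probability at least $3/4$ the far helpers are within 1 of their sites, and $x_1,\dots,x_{M+1}$ lie in $[-L,s_{j_0}/2]$ with gaps at least $1/L$. The small constant $c$ is chosen last.

*Step 3: the motion.* Let each mover $y$ travel to its target at constant speed in unit time. Let each helper $z$ move according to
$$\dot z=-\sum_y\dot y\,\ell_z(y),\qquad \ell_z(y)=\prod_{\text{helpers }z'\ne z}\frac{y-z'}{z-z'} . \tag{3.4}$$
All other points stay fixed. By Lagrange's interpolation formula, this preserves every power sum whose degree does not exceed the number of helpers.

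Suppose for the moment that each far helper has moved by at most 1. Suppose also that each near helper has moved by at most $L/8$ in (i) and (iii), or by at most $1/(4L)$ in (ii). We claim that along the paths of the movers
$$c\le|\ell_z|\le C\ \text{ for near helpers},\qquad |\ell_{z_j}|\le C|j|^{2j_0-2}|s_j|^{-M}, \tag{3.5}$$
and that in (ii) also $|\ell_{z_j}|\ge cs_j^{-M}$ for $j\le\sqrt K$.

Indeed, replacing $y$ by $0$ and the far helpers by their sites changes the product over far helpers in $\ell_{z_j}$ by a bounded factor. At the edge this holds because $\sum_l1/s_l$ and $\sum_{l\ne j}1/|s_l-s_j|$ are bounded. In the bulk these sums of absolute values are $O(h^{-1}\log n)$, and the offsets are $O(\sqrt h)$.

At the edge, with $j_1$ the last index, the resulting product is
$$\prod_{j_0\le l\le j_1,\ l\ne j}\frac{l^2}{|l^2-j^2|}=\frac{2\,j_1!^2}{(j_1-j)!\,(j_1+j)!}\prod_{1\le l<j_0}\frac{j^2-l^2}{l^2}.$$
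This is at most $2j^{2j_0-2}$, and it is at least $c$ when $j\le\sqrt K$. In the bulk the product is $K!^2/((K-j)!(K+j)!)\le1$. The near helpers contribute to $\ell_{z_j}$ a further factor of order $|s_j|^{-M}$.

If $z$ is a near helper, the product over far helpers in $\ell_z$ is bounded above and below, and only $M-1$ factors remain. This proves the claim.

In (i) and (iii) that product over far helpers is $1+o(1)$, so the upper bound for near helpers depends only on $M$. They therefore move by at most $C_MmL_0$, which is less than $L/8$ for large $L$. In (ii) we take $c$ small. In each case the supposition holds throughout the motion.

Put $Y=4ML$ in (i) and (iii), and $Y=n^{1/50}$ in (ii). Call *active* the movers and those helpers that start in $[-Y/3,Y/3]$. A tilde denotes the final position. By (3.5) and the conservation of the first power sum,
$$\begin{gathered}|\tilde x-x|\le Cn^{-30}\ \text{ for inactive }x,\\ \sum_{\text{active}}|\tilde x-x|(1+|x|)\le C,\qquad \sum_{\text{active}}(\tilde x-x)=O(n^{-29}).\end{gathered}\tag{3.6}$$

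*Step 4: the density.* Let $\Delta$ denote the absolute value of the Vandermonde determinant. The G.O.E. eigenvalue density is $\Delta(x)$ times a function of $p_2$. For fixed movers and targets, the vector of power sums of the helpers is translated. So the map $z\mapsto\tilde z$ has Jacobian $\Delta(z)/\Delta(\tilde z)$. We must therefore bound
$$\varrho=\frac{\Delta(x)}{\Delta(\tilde x)}\cdot\frac{\Delta(\tilde z)}{\Delta(z)} .$$

The second factor is bounded, since $\sum|\tilde z-z|$ and $\sum_{z'\ne z}|z-z'|^{-1}$ are bounded. In the first factor, pairs of inactive points contribute $1+o(1)$. Pairs consisting of an active point and a point outside $[-Y,Y]$ contribute $\exp O(1+\sum_{|x_i|>Y}x_i^{-2})$, by Taylor's formula and (3.6). This is bounded in probability.

At most $N^2$ pairs remain, where $N$ is the number of points in $[-Y,Y]$. Their initial distances are at most $2Y$. Their final distances are at least a constant, except for pairs consisting of an active helper and a point that does not move.

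To treat those pairs, differentiate the conservation laws. The derivative of $\tilde z$ with respect to one target is $-\ell_{\tilde z}$, evaluated at that target. It has constant sign and modulus at least $cY^{-M}$. Given the spectrum, the probability that one of these final distances is less than $u$ is thus at most $CN^2Y^Mu$.

By (3.3), we obtain an event on which all the preceding requirements hold, with the following bounds.

- In (i) and (iii), it has probability at least $1-\eta$, and on it $N,\varrho\le C$.
- In (ii), it has probability at least $1/2$, and on it $N\le n^{1/25}$ and $\varrho\le\exp(Cn^{2/25}\log n)$.

We perform the motion on this event and do nothing otherwise. The second alternative contributes a density $f_2\le1$.

In the final configuration, each inactive helper is still the first point to the right of its site. There are at most $3^N$ ways to mark the movers and the active helpers. Such a marking, together with the initial positions of the movers, determines the initial configuration through its power sums. These initial positions range over a bounded set, and the targets have bounded density. The change of variables formula shows that the first alternative contributes a density $f_1\le C\sup(3^N\varrho)$. This proves all three statements. ∎

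**Proof of the Main Result (c).** We may assume that $k=\lceil Cn^{1/3}\rceil$. Take $f$ from Proposition 1(ii), with $K\ge50k$. Lemma 3 gives (3.1), so Lemma 2 gives a version with $\theta_1(\tilde A)=\theta_1(G^f)+o(1)$ in probability. Since $\theta_1(G)$ is tight,
$$\liminf_{n\to\infty}\big(E\arctan\theta_1(\tilde A)-E\arctan\theta_1(G)\big)>0. \qquad ∎$$

**Proof of Theorem A(b).** We may take $\varepsilon$ small. Apply Proposition 1(iii) with $\varepsilon/2$, and then Lemmas 3 and 2. The error $n^{-3/2}$ is negligible on the scale $1/n$. So any deterministic configuration can be approximated in any bounded window, with probability arbitrarily close to one. A mixture of $k$-wise independent versions is again such a version. Mixtures and a diagonal argument give an arbitrary limit law. ∎

## 4. Closed Paths and Spherical Harmonics

For a symmetric matrix $X$ put
$$X^\circ=X-\frac{p_1}{n}I,\qquad y(X)=\frac1n\operatorname{Tr}(X^\circ)^2,\qquad \hat X=\frac{X^\circ}{\sqrt{y(X)}} .$$
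Then $\hat X$ lies on a sphere $\mathbb S$ in the space of traceless symmetric matrices, which has dimension $d=n(n+1)/2-1$. If $y(X)=0$, let $\hat X$ be a fixed point of $\mathbb S$. The matrix $\hat G$ is uniform on $\mathbb S$ and independent of $(p_1(G),y(G))$. Norms of functions on $\mathbb S$ refer to the uniform probability measure.

A spherical harmonic $H$ of degree $j$ satisfies
$$\|H\|_\infty\le n^j\|H\|_2,\qquad\|H\|_q\le q^{j/2}\|H\|_2\quad(q\ge2). \tag{4.1}$$
The first bound holds because the space of these harmonics has dimension at most $n^{2j}$. The second is Gaussian hypercontractivity, applied to the homogeneous extension of $H$.

**Theorem 1.** *Fix $0<\delta\le1/4$. Let $H$ be an invariant spherical harmonic of degree $j$, where $1\le j\le n^{1-\delta}$. Then for every Wigner matrix $A$, every $0\le k\le j$ and every $\varphi\in\Phi_k$,*
$$|E\varphi(A)H(\hat A)|\le n^{2k}(Cj^{-\delta/8})^j\|H\|_2 .$$

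Throughout this section
$$\rho=j^{-\delta/8},\qquad u_1=u_2=\sqrt j,\qquad u_a=\sqrt j\,\rho^a\quad(a\ge3).$$

A *system* is an ordered collection of closed paths on $\{1,\dots,n\}$, each with a distinguished origin. Loops are allowed. Let $m_e$ be the total number of steps along the nonoriented edge $e$. The system is *even* if all $m_e$ are even. Let $E_2$ be the number of edges with $m_e=2$ that are not loops. Define
$$W(a_1,\dots,a_r)=n^{-\sum a_i/2}\sum n^{-E_2}\prod_e(m_e-1)!!,$$
where the sum is over even systems with lengths $a_1,\dots,a_r$.

**Lemma 4.** *If $\sum a_i\le6j$, then $W(a_1,\dots,a_r)\le\prod_iC^{a_i}u_{a_i}$.*

**Proof.** We compare with a G.O.E. matrix $G_q$ of smaller dimension $q$, a device of Bandeira and van Handel [17].

Consider an even system with $b\le q$ steps and $V$ vertices, and put $\kappa=b/2-V+E_2$. It has at most $n^V$ relabelings in $\{1,\dots,n\}$, and at least $(q/e)^V$ relabelings in $\{1,\dots,q\}$. So its relabeling class contributes to $W$ at most
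$$e^b(q/n)^\kappa\cdot q^{-b/2}\sum\prod_e(m_e-1)!!, \tag{4.2}$$
where the sum is over its relabelings in $\{1,\dots,q\}$.

A connected component with $b'$ steps contributes to $\kappa$ at least $b'/2-1-E'$, where $E'\le\lfloor b'/4\rfloor$ counts its edges with $m_e\ge4$ that are not loops. This quantity is nonnegative, and it is at least $b'/8$ when $b'\ge6$.

For a single path of length $a$, take $q=a$. Since $E\operatorname{Tr}G_a^a\le C^a$, we get $W(a)\le C^a$, with an extra factor $(a/n)^{a/8}$ when $a\ge6$. We have $(6j/n)^{1/8}\le2\rho$ and $u_2,u_4\ge1$, and $W(a)=0$ for odd $a$. Hence $W(a)\le C^au_a$.

Call a path *isolated* if it shares no edge with the other paths. There are at most $2^r$ choices for the set of isolated paths, and the weight factorizes over them. It remains to bound the sum over systems with no isolated path. For these we take $q=6j$.

In such a system, a component with four steps that contains a path of length at least 3 must consist of a path of length 3 and a loop. Then $E'=0$. Therefore
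$$\kappa\ge\frac18\sum_{a_i\ge3}a_i . \tag{4.3}$$

The number $\prod(m_e-1)!!$ counts the pairings of the steps in which paired steps use the same edge. Call a pairing *good* if no path has all its steps paired among themselves. At least a fraction $2^{-r}$ of the pairings are good.

To see this, fix for each path one of its steps and a step of another path along the same edge. Go through the paths in order. If the current path is paired entirely with itself, exchange the partners of the two chosen steps. Both new pairs join the current path to another one, so no path becomes paired entirely with itself. The final pairing is good, and the procedure can be inverted once we know which exchanges were made.

By Wick's formula, $q^{-b/2}$ times the total number of good pairings of systems in $\{1,\dots,q\}$ is at most
$$E\prod_{i=1}^r\big(\operatorname{Tr}G_q^{a_i}-E\operatorname{Tr}G_q^{a_i}\big)\le C^bq^{r/2}. \tag{4.4}$$
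For the inequality in (4.4), use Hölder's inequality with exponents $b/a_i$ and the Gaussian inequality $\|F-EF\|_p\le C\sqrt p\,\|\nabla F\|_p$. In standard Gaussian coordinates $|\nabla\operatorname{Tr}G_q^a|\le\sqrt2\,a\|G_q\|^{a-1}$, and $E\|G_q\|^b\le C^b$ for $b\le q$.

Combining (4.2)–(4.4) proves the lemma. ∎

Extend $H$ to a homogeneous harmonic polynomial on traceless matrices, and then to all symmetric matrices by $H(X)=H(X^\circ)$. Write
$$H=\sum_\nu c_\nu p_\nu,\qquad p_\nu=\prod_ip_{\nu_i},$$
where $\nu$ runs over the partitions of $j$. This expansion is unique because $j\le n$. Let $\nu$ have $r(\nu)$ parts, of which $\mu_a$ equal $a$. Put $u_\nu=\prod_i u_{\nu_i}$ and $z_\nu=\prod_aa^{\mu_a}\mu_a!$.

**Lemma 5.** $\ \sum_\nu|c_\nu|u_\nu\le(C\rho)^j\|H\|_2$.

**Proof.** A homogeneous harmonic polynomial is its own Wick ordering. Hence $EH(G)^2$ is at least the sum of the squares of the coefficients of $H$, as a polynomial in the entries of $\sqrt n\,G$.

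Consider the monomials that involve $j$ distinct indices. Each occurs in only one $p_\nu$, and there it comes from at least $z_\nu$ index sequences. Each $p_\nu$ has $n(n-1)\cdots(n-j+1)\ge(n/e)^j$ sequences of distinct indices. Thus
$$e^{-j}\sum_\nu c_\nu^2z_\nu\le EH(G)^2=\|H\|_2^2\,Ey(G)^j\le C^j\|H\|_2^2 .$$
Since $\sum_\nu j^{r(\nu)}/z_\nu=\binom{2j-1}{j}$, it follows that
$$\sum_\nu|c_\nu|\,j^{r(\nu)/2}\le C^j\|H\|_2. \tag{4.5}$$

We now show that parts equal to 1 or 2 are rare. Write $\partial_a=\partial/\partial p_a$ and $p_0=n$. Invariance under $X\mapsto X+tI$ and harmonicity say that
$$\sum_aa\,p_{a-1}\partial_aH=0,$$
$$\sum_{a\ge2}\frac a2\Big(\sum_{b=0}^{a-2}p_bp_{a-2-b}+(a-1)p_{a-2}\Big)\partial_aH+\sum_{a,b}ab\,p_{a+b-2}\,\partial_a\partial_bH=0 .$$
Solve the first equation for $n\,\partial_1H$ and the second for $(n^2+n)\,\partial_2H$. Multiply them by $p_1$ and $p_2$ respectively, and take the $\ell^1$ norm of the coefficients with weights $u_\nu$.

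Let $\Sigma=\sum|c_\nu|u_\nu$. Using $\sum a\mu_a=j$ and $\sqrt j\,\rho^a\le u_a\le\sqrt j\,\rho^{a-2}$, we obtain
$$\sum_\nu\mu_1|c_\nu|u_\nu\le\frac{\sqrt j}{n}\,j\rho^{-3}\,\Sigma,\qquad\sum_\nu\mu_2|c_\nu|u_\nu\le\frac{C\sqrt j}{n^2}\,(nj+j^{5/2})\rho^{-6}\,\Sigma .$$
Both bounds are at most $Cjn^{-\delta}\Sigma$.

By Markov's inequality, at least half of $\Sigma$ comes from partitions with $\mu_1+\mu_2\le Cjn^{-\delta}$. For these partitions
$$u_\nu\le j^{r(\nu)/2}\rho^{\,j-2(\mu_1+\mu_2)}\le j^{r(\nu)/2}(2\rho)^j .$$
Now apply (4.5). ∎

**Proof of Theorem 1.** We first show that for $0\le b<2j$
$$|E\varphi(A)H(A)p_1(A)^{2b}|\le n^{2k}j^b(C\rho)^j\|H\|_2, \tag{4.6}$$
even if the off-diagonal variances are only $1+O(1/n)$.

Let $G=(g_e/\sqrt n)$ be independent of $A$. By harmonicity, $H(A)=E_GH(A+iG)$. Expand $E\varphi(A)p_\nu(A+iG)p_1(A)^{2b}$ as a sum over systems. Let $\mathcal S$ be the set of entries on which $\varphi$ depends.

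Apart from the normalization $n^{-1/2}$ per step, every edge contributes at most $(Cm_e)^{m_e/2}$ in absolute value. An edge outside $\mathcal S$ contributes zero if $m_e$ is odd. If it lies outside $\mathcal S$, is not a loop, and has $m_e=2$, it contributes $E(\xi_e+ig_e)^2=O(1/n)$.

In a contributing system, the edges with odd $m_e$ lie in $\mathcal S$ and form a graph with even degrees. Decompose this graph into closed paths and append them to the system. This gives an even system. We have added at most $k$ steps, and there are at most $2^k$ possible lists of added lengths.

The added steps cost at most $n^{k/2}$ in the normalization and $j^{k/2}$ in the weights $u_a$. The edges of $\mathcal S$ counted by $E_2$ cost at most $n^k$. By Lemma 4, the expectation is at most $C^jn^{2k}j^bu_\nu$ in absolute value. Lemma 5 gives (4.6).

It remains to normalize. For $y=y(A)>0$,
$$H(\hat A)=\frac{H(A)}{\Gamma(j/2)}\int_0^\infty s^{j/2-1}e^{-sy}\,ds,\qquad e^{-sy}=e^{-sp_2/n}\,e^{sp_1^2/n^2}.$$
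Since $y\ge2n^{-2}\sum_{i<l}\xi_{il}^2$, we have $\mathbb P(y<1/2)\le e^{-cn^2}$. By (4.1), this event and the range $s>n$ together contribute at most $(2n)^je^{-cn}\|H\|_2$. This is less than $\rho^j\|H\|_2$.

For $s\le n$, expand $e^{sp_1^2/n^2}$ up to order $2j-1$. As $p_1$ is sub-Gaussian, the remainder contributes at most
$$n^j\|H\|_2\,\frac{E(p_1^2/n)^{2j}}{(2j)!}\le(C/n)^j\|H\|_2 .$$

The weight $e^{-sp_2/n}$ has mean at most $Ce^{-s}$. Under this weight the entries remain independent, symmetric and uniformly sub-Gaussian, with off-diagonal variances $1+O(1/n)$. So (4.6) applies to each term of the expansion. Since $\sum_b(sj/n^2)^b/b!\le e$, integration over $s$ finishes the proof. ∎

## 5. Proof of the Main Result for Arbitrary Entries

We may assume that $\varepsilon<1/10$ and $k=\lfloor n^{1/3-\varepsilon}\rfloor$. Mixtures of versions are versions. By a diagonal argument, it is therefore enough to bring $\theta_1,\dots,\theta_r$ arbitrarily close to given numbers $\tau_1>\dots>\tau_r$, with probability arbitrarily close to one.

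We use the following parameters, rounded down where integers are needed:
$$K=n^{1/3-\varepsilon/2},\quad R=n^{1/3-\varepsilon/4},\quad t=n^{-1/3-\varepsilon/20},$$
$$J_0=n^{1-\varepsilon/3},\quad J=n^{1-\varepsilon/5},\quad\delta=\varepsilon/10 .$$
Take $f_1,f_2$ from Proposition 1(i) for this $K$ and a small $\eta>0$. Put
$$f=\frac{f_1+f_2+\eta}{1+\eta}.$$
Then $f$ is $K$-neutral and $c\le f\le C$.

Let $U_z$ multiply the Hermite component of degree $j$ by $z^j$. For real $z\in[-1,1]$ this is the Ornstein–Uhlenbeck Markov operator. Put $\psi=U_{1-t}f$.

**Lemma 6.** *There are $\beta=\beta(\varepsilon)>1$ and a real invariant polynomial $Q$ of degree at most $J$ such that $\|Q(G)^2-\psi(G)\|_{L^\beta}\le e^{-R}$.*

**Proof.** We use standard Gaussian coordinates. Mehler's formula gives the pointwise bound
$$\|\nabla^j\psi\|_{HS}\le\sqrt{j!}\;t^{-j/2}\|f\|_\infty .$$
Let $F=\sqrt\psi$. Since $\psi\ge c$, we can substitute the Taylor series of $\psi$ at a point into the binomial series. The Hilbert–Schmidt norm is multiplicative on tensor products and does not increase under symmetrization. So the resulting series has a majorant that is bounded at radius $c\sqrt t$. This gives
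$$\|\nabla^jF\|_{HS}\le C\,j!\,(C/t)^{j/2}.$$

The Hermite components of $F$ satisfy
$$\sum_jj(j-1)\cdots(j-R+1)\|F_j\|_2^2=E\|\nabla^RF\|_{HS}^2 .$$
Therefore
$$\Big\|\sum_{j>J_0}F_j\Big\|_2\le C\Big(\frac{CR^2}{tJ_0}\Big)^{R/2}\le n^{-\varepsilon R/20}. \tag{5.1}$$

To get an estimate beyond $L^2$ we use a conformal map, as in the work of Eskenazis and Ivanisvili [18]. Put $\alpha=\varepsilon/30$ and $p=2/(1-\alpha)$. The operator $U_z$ is a contraction on $L^2$ for $|z|\le1$, and on $L^\infty$ for $z\in[-1,1]$. By Stein interpolation on the two half-discs, it is a contraction on $L^p$ whenever
$$\Big|\arg\frac{1+z}{1-z}\Big|\le(1-\alpha)\frac\pi2 .$$

Set $z(w)=\tanh((1-\alpha)\operatorname{artanh}w)$. Then $U_{z(w)}$ is a holomorphic family of contractions on both $L^2$ and $L^p$ for $|w|<1$. Its $i$th Taylor coefficient has norm at most 1. It annihilates Hermite degrees above $i$, because $z(0)=0$.

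Let $z(w_0)=1-n^{-1+\varepsilon/4}$. Then $1-w_0\ge cn^{-1+13\varepsilon/60}$. Let $\mathcal M$ be the Taylor polynomial of degree $J$, evaluated at $w_0$. It is a real Hermite multiplier that vanishes above degree $J$, and it is within $1/n$ of $U_{z(w_0)}$ in both operator norms. Thus $1-\mathcal M$ has norm at most 3 on $L^2$ and on $L^p$. On degrees up to $J_0$, its eigenvalues have modulus at most $2n^{-\varepsilon/12}$.

Define
$$Q=F-(1-\mathcal M)^RF .$$
This is an invariant polynomial of degree at most $J$. By (5.1), $\|F-Q\|_2\le n^{-\varepsilon R/30}$. Also $\|F-Q\|_p\le C3^R$. Define $\beta$ by $1/\beta=1/2+1/p$. Hölder's inequality gives $\|F-Q\|_{2\beta}\le e^{-2R}$. Since $F$ is bounded, the lemma follows. ∎

*Construction of the version.* Define a function on $\mathbb S$ by
$$\Psi(\hat G)=E[Q(G)^2\mid\hat G].$$
It is a nonnegative invariant polynomial of degree at most $2J$, and $\|\Psi\|_\beta\le C$. By (4.1) and duality, its harmonic components satisfy $\|\Psi_j\|_2\le C^j$ for $j\ge1$.

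Let $H$ be an invariant harmonic whose degree is between 1 and $K$. The operator $U_{1-t}$ commutes with all rotations of the space of traceless matrices. By the Funk–Hecke formula, it maps $H(\hat G)$ to $H(\hat G)$ times a function of $y(G)$. This product is a function of $p_1,\dots,p_K$ with mean zero. Since $U_{1-t}$ is self-adjoint and $f$ is $K$-neutral, $E\psi(G)H(\hat G)=0$.

Lemma 6 now gives $|\Psi_0-1|\le e^{-R}$, and $\|\Psi_j\|_2\le C^je^{-R}$ for $1\le j\le K$. Use (4.1) for $j\le K$ and Theorem 1 for $j>K$. For every $\varphi\in\Phi_k$ we get
$$|E(\Psi(\hat A)-1)\varphi|\le\sum_{j\le K}(Cn)^je^{-R}+n^{2k}\sum_{j>K}(Cj^{-\delta/8})^j\le n^{-13k}.$$
So $\omega=\Psi(\hat A)$ satisfies (3.1). Let $\tilde A$ be the version given by Lemma 2.

*Its largest eigenvalues.* Apply Theorem 1 with $\varphi=1$. It yields an invariant polynomial $\mathcal L=\sum_{j\le n^{1-\delta}}\mathcal L_j$ on $\mathbb S$, with $\mathcal L_0=1$ and $\|\mathcal L_j\|_2\le(Cj^{-\delta/8})^j$, such that
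$$EP(\hat A)=E(P\mathcal L)(\hat G) \tag{5.2}$$
for all invariant polynomials $P$ of degree at most $n^{1-\delta}$. By (4.1), $\|\mathcal L\|_q\le C_q$ for every $q$. Note that $\mathcal L$ does not depend on $\eta$.

We shall use Lemma 1 with $B_n=\hat G$. It satisfies (F1), since $p_1(G)$ and $p_2(G)-n$ are bounded in probability. It also satisfies (F2). Indeed, $G^\circ=\sqrt{y(G)}\,\hat G$ with independent factors and $Ey(G)\ge1$, and $G^\circ=E[G\mid G^\circ]$. Two applications of Jensen's inequality then bound the moments of $\operatorname{Tr}\hat G^{2s}$ by those of $\operatorname{Tr}G^{2s}$.

Let $X$ be admissible. By (5.2) and Lemma 6,
$$E(\Psi X)(\hat A)=E\,\psi(G)\,(X\mathcal L)(\hat G)+o(1). \tag{5.3}$$

We claim that $\psi$ may be replaced by $f$ in (5.3). If $P$ is a polynomial on $\mathbb S$ of degree $D\le n$, then
$$\|(1-U_{1-t})P(\hat G)\|_2^2\le t\,E|\nabla_G P(\hat G)|^2\le t\,\frac{D(D+d-2)}{d-2}\,\|P\|_2^2 .$$
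Apply this to $P=X\sum_{j\le n^{1/3}}\mathcal L_j$, for which $tD\to0$. The rest of $X\mathcal L$ tends to zero in $L^2$. The claim follows from the self-adjointness of $U_{1-t}$.

Thus Lemma 1 applies with $\tilde B_n=\widehat{A^\omega}$ and $Z_n=f(G)\mathcal L(\hat G)$. Choose a continuous $\chi$ with values in $[0,1]$ that vanishes when $\max_{i\le r}|\theta_i-\tau_i|\le2\eta$, and equals 1 when this maximum is at least $3\eta$. The part $f_1$ contributes $o(1)$ to $EZ_n\chi$, because $f_1$ is bounded and $\theta_i(\hat G)-\theta_i(G)\to0$ in probability. Therefore
$$\limsup_{n\to\infty}\mathbb P\Big(\max_{i\le r}|\theta_i(\widehat{A^\omega})-\tau_i|\ge3\eta\Big)\le\limsup_{n\to\infty}\|\mathcal L\|_2\,\|f_2+\eta\|_2\le C\sqrt\eta, \tag{5.4}$$
where $C$ does not depend on $\eta$.

Finally, the entries of $\tilde A$ are pairwise independent, so $p_1(\tilde A)$ and $p_2(\tilde A)-n$ are bounded in probability. By Lemma 2 the same holds for $A^\omega$. Hence $A^\omega$ differs from $\widehat{A^\omega}$ by a shift and a dilation of order $1/n$, and it differs from $\tilde A$ by at most $n^{-3/2}$ in norm with probability tending to one. So (5.4) holds for $\tilde A$, with $4\eta$ in place of $3\eta$. Since $\eta$ is arbitrary, part (b) follows. ∎
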